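\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\bc}{\mathbb{C}}

\begin{document}

\title[Separating sets and the standard form]
{On the standard form of von Neumann algebras along central subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidaleo and Zsid\'o characterized the standard form of a von Neumann algebra $M$
through the Hilbert modules attached to a von Neumann subalgebra of its centre.
We give a short proof of their theorem, with no countability or continuity
assumption. It rests on one criterion: $M$ is in standard form exactly when, on
every central summand, the smallest separating sets of $M$ and of $M'$ have the
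same cardinality. This cardinality can be computed in the Hilbert module as well
as in the Hilbert space, and every intertwining bijection preserves it.
\end{abstract}

\maketitle

\section{Introduction}

The following notation is in force throughout. Our reference for the basic theory
is \cite{KR}.
\begin{itemize}
\item $M\subset\cb(H)$ is a von Neumann algebra on an arbitrary complex Hilbert
space, with unit $1$, commutant $M'$ and centre $Z(M)$;
\item for a projection $p$ in $M$ or in $M'$, $M_p$ is the reduced or induced
algebra on $pH$, and $z_M(e)$ is the central support of a projection $e\in M$;
\item $[S]$ is the projection onto the closed linear span of $S\subset H$, and
$\omega_\xi$ is the functional $a\mapsto(a\xi\,|\,\xi)$;
\item $M$ is of \emph{countable type} if it contains no uncountable orthogonal
family of non-zero projections;
\item a \emph{conjugation} is an antilinear isometry $J$ with $J^2=1$;
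\item $M$ is in \emph{standard form} if some conjugation $J$ of $H$ satisfies
$JMJ=M'$ and $JzJ=z^*$ for all $z\in Z(M)$. This property is preserved by direct
sums and by unitary equivalence.
\end{itemize}

Direct integral theory decomposes $M$ over a von Neumann subalgebra
$Z\subset Z(M)$ when $H$ is separable. A substitute that works for every $H$ is
to let $M$ act on the Hilbert $Z$-module $Ne$, where $N=Z'$ and $e\in N$ is an
abelian projection of central support $1$. Str\u{a}til\u{a} and Zsid\'o \cite{SZ}
used these modules to study tensor products over subalgebras. Fidaleo and Zsid\'o
\cite[Theorem 6]{FZ2} then showed that standardness of $M$ is equivalent to each
of six conditions on $N$ or on the modules $Ne$.

Theirs is the only earlier proof known to us. Its hard part consists of two
separate arguments leading back to standardness. The first corrects an antilinear
automorphism of $N$ to a $*$-map by Okayasu's theorems \cite{O}, implements it
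spatially on the homogeneous summands of $N$, and applies the criterion
\cite[Theorem 2.4]{FZ1}. The second splits $M$ into a finite part, treated with
the Dixmier--Mar\'echal theorem \cite{DM}, and a properly infinite part, treated
with \cite[Proposition 2.3]{FZ1}. Both results quoted from \cite{FZ1} depend in
turn on \cite{O}, on the decomposition into uniform components, and on Griffin's
implementation theorem (see \cite{G1,G2}).

Here one counting argument replaces both, and none of the results just listed is
used. The ingredients taken from the literature are textbook facts on projections
and normal functionals, and Haagerup's standard representation.

Section \ref{idea} introduces the invariant and explains its origins. Section
\ref{prel} states the facts we quote. Section \ref{mod} contains two elementary
propositions on the modules $Ne$, and Section \ref{count} proves the counting
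criterion. The theorem of Fidaleo and Zsid\'o is Theorem \ref{main} in Section
\ref{final}.

\section{The idea of counting separating sets}\label{idea}

Let an algebra $A$ act faithfully on a vector space $X$. A set $S\subset X$ is
\emph{separating} for $A$ if $a\in A$ and $ax=0$ for all $x\in S$ imply $a=0$. Put
\[
\sigma(A,X):=\min\{\,|S|\;;\ S\subset X\text{ is separating for }A\,\}.
\]
This cardinal depends only on which products $ax$ vanish. No norm, involution or
topology is needed to transport it from one module to another.

It nevertheless detects the standard form. For instance, if
$M=\cb(\bc^m)\otimes1$ acts on $H=\bc^m\otimes\bc^n$, then
$\sigma(M,H)=\lceil m/n\rceil$ and $\sigma(M',H)=\lceil n/m\rceil$, and these
agree only for $m=n$. Theorem \ref{crit} shows that the same test, applied to all
central summands, works for every von Neumann algebra.

Two earlier ideas lie behind this. Fidaleo and Zsid\'o transport a \emph{single}
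separating vector by an intertwiner in \cite[Proposition 2.1]{FZ1} and
\cite[Proposition 8]{FZ2}. We transport sets of any size, which makes a separate
treatment of properly infinite algebras unnecessary. The use of cardinals as
spatial invariants goes back to Griffin \cite{G1,G2}, Pallu de la Barri\`ere
\cite{P}, Kadison \cite{K} and Tomiyama \cite{T}; see also the account in
\cite[Section 2]{Sh}. Theorem \ref{crit} belongs to that circle of ideas, but we
prove it directly.

\section{Preliminaries on representations and abelian projections}\label{prel}

An \emph{$M$-space} is a Hilbert space $K$ with a normal unital
$*$-representation of $M$. We write $K_1\precsim K_2$ if there is an $M$-linear
isometry $K_1\to K_2$, and $K_1\cong K_2$ if there is an $M$-linear unitary. A set
$S\subset K$ is \emph{cyclic} if $MS$ spans a dense subspace, and $c(K)$ is the
least cardinality of a cyclic set. Projecting a cyclic set onto an invariant
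subspace shows that
\begin{equation}\label{mono}
K_1\precsim K_2\ \Longrightarrow\ c(K_1)\le c(K_2).
\end{equation}

We use the following known facts.

\begin{itemize}
\item[(A)] A subset of $H$ is cyclic for $M$ if and only if it is separating for
$M'$. Every normal positive functional on $M$ is a countable sum of functionals
$\omega_\xi$ with $\xi\in H$ \cite[5.5.11, 7.1.12]{KR}.

\item[(B)] For $M$-spaces $K_1,K_2$ there is a projection $q\in Z(M)$ with
$qK_1\precsim qK_2$ and $(1-q)K_2\precsim(1-q)K_1$. If
$K_1\precsim K_2\precsim K_1$, then $K_1\cong K_2$. These are the comparison and
Schr\"oder--Bernstein theorems \cite[6.2.7, 6.2.4]{KR} in the commutant of $M$ on
$K_1\oplus K_2$.

\item[(C)] There is a faithful $M$-space $H_0$ on which $M$ is in standard form,
with a conjugation $J_0$ such that every normal positive functional on $M$ equals
$\omega_\zeta$ for some $\zeta=J_0\zeta\in H_0$
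\cite[Theorem 1.6, Lemma 2.10]{H}.

\item[(D)] An abelian von Neumann algebra is a direct sum of algebras of countable
type. If it is of countable type, it has a separating vector. If it has a cyclic
vector, it equals its commutant \cite[5.5.17, 7.2.16]{KR}.

\item[(E)] A sum of abelian projections with orthogonal central supports is
abelian. An abelian projection is subequivalent to every projection of central
support $1$ \cite[6.4.5, 6.4.6]{KR}.
\end{itemize}

\section{Hilbert modules associated to abelian projections}\label{mod}

Let $Z\subset\cb(H)$ be an abelian von Neumann algebra and $N:=Z'$, a type I
algebra with centre $Z$. By (D), each $[Z\xi]$, $\xi\in H$, is an abelian
projection of $N$. Let $\mathcal E$ be the non-empty set of abelian projections
$e\in N$ with $z_N(e)=1$.

For $e\in\mathcal E$, the map $z\mapsto ze$ is an isomorphism of $Z$ onto $eNe$.
The $Z$-valued inner product of $Ne$ and the action of $N$ on $Ne$ are defined by
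\[
(x\,|\,y)\,e=y^*x,\qquad L^{Ne}(a)x=ax\qquad(x,y\in Ne,\ a\in N).
\]
The action is faithful, since $[NeH]=z_N(e)=1$.

Let $e,f\in\mathcal E$. An additive map $T:Ne\to Nf$ is \emph{$Z$-antilinear} if
$T(zx)=z^*Tx$ for $z\in Z$; it is not required to be bounded. It is
\emph{$Z$-antiunitary} if it is also bijective and $(Tx\,|\,Ty)=(y\,|\,x)$, or
equivalently, if it is adjointable with $T^*=T^{-1}$.

By (E) and the Schr\"oder--Bernstein theorem, there is $v\in N$ with $v^*v=e$ and
$vv^*=f$. For any such $v$, the map
\begin{equation}\label{right}
R_v:Ne\ni x\longmapsto xv^*\in Nf
\end{equation}
has inverse $R_{v^*}$ and commutes with left multiplication by $N$. It preserves
inner products, because $vy^*xv^*=(x\,|\,y)f$.

The first proposition provides a module compatible with a given conjugation. The
projection $[Z\xi]$ serves the same purpose in \cite[Proposition 7]{FZ2}, where
$\xi$ is cyclic and separating and $J$ is its modular conjugation.

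\begin{prop}\label{fixed}
If $J$ is a conjugation of $H$ with $JzJ=z^*$ for all $z\in Z$, then $JeJ=e$ for
some $e\in\mathcal E$.
\end{prop}

\begin{proof}
Take a maximal family of non-zero $J$-fixed vectors $\xi_\iota$ such that the
projections $e_\iota:=[Z\xi_\iota]$ have orthogonal central supports in $N$. Then
$e:=\sum_\iota e_\iota$ is abelian by (E), and $JeJ=e$ because
$JZ\xi_\iota=Z\xi_\iota$. The space $(1-z_N(e))H$ is $J$-invariant. For $\eta$ in
this space, the vectors $\eta+J\eta$ and $i(\eta-J\eta)$ are $J$-fixed, so both
vanish by maximality. Hence $\eta=0$, and $z_N(e)=1$.
\end{proof}

The second says that separating sets may be counted in the module.

\begin{prop}\label{transfer}
If $Z$ is of countable type and $e\in\mathcal E$, then $\sigma(A,Ne)=\sigma(A,H)$
for every subalgebra $A\subset N$.
\end{prop}

\begin{proof}
By (D), $Z_e$ has a separating vector $\xi_0\in eH$. It is cyclic for
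$(Z_e)'=N_e=Z_e$, so $e=[Z\xi_0]$. If $a\in N$, $x\in Ne$ and $ax\xi_0=0$, then
$ax$ vanishes on $Z\xi_0$, whence $ax=axe=0$. So if $S\subset Ne$ is separating
for $A$, then so is $S\xi_0\subset H$.

Conversely, for $\xi\in H$, (E) gives $v_\xi\in Ne$ with $v_\xi v_\xi^*=[Z\xi]$,
and $av_\xi=0$ implies $a\xi=0$. So if $S\subset H$ is separating for $A$, then so
is $\{v_\xi\,;\,\xi\in S\}\subset Ne$.
\end{proof}

\section{Standardness by separating sets}\label{count}

We begin with an embedding statement.

\begin{prop}\label{embed}
Let $K_1,K_2$ be $M$-spaces and $\kappa$ an infinite cardinal. If
$c(K_1)\le\kappa\le c(qK_2)$ for every non-zero projection $q\in Z(M)$, then
$K_1\precsim K_2$.
\end{prop}

\begin{proof}
Regard $\kappa$ as an initial ordinal, and let $(\xi_\alpha)_{\alpha<\kappa}$ be a
cyclic family in $K_1$. Let $E_\alpha$ be the closed invariant subspace generated
by the component of $\xi_\alpha$ orthogonal to all $E_\beta$, $\beta<\alpha$. Then
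$K_1=\bigoplus_{\alpha<\kappa}E_\alpha$ and $c(E_\alpha)\le1$.

It suffices to choose, recursively, orthogonal invariant subspaces
$F_\alpha\subset K_2$ with $F_\alpha\cong E_\alpha$. Given the $F_\beta$ for
$\beta<\alpha$, let $G$ be the orthogonal complement of their sum. By (B), there
is a projection $q\in Z(M)$ with
\[
qG\precsim qE_\alpha,\qquad (1-q)E_\alpha\precsim(1-q)G .
\]
By \eqref{mono}, each summand of $qK_2=qG\oplus\bigoplus_{\beta<\alpha}qF_\beta$
has a cyclic vector, so $c(qK_2)\le|\alpha|+1<\kappa$. This forces $q=0$. Thus $G$
contains a copy $F_\alpha$ of $E_\alpha$.
\end{proof}

\begin{thm}\label{crit}
A von Neumann algebra $M\subset\cb(H)$ is in standard form if and only if
\begin{equation}\label{balance}
\sigma(Mp,H)=\sigma(M'p,H)\quad\text{for every projection }p\in Z(M).
\end{equation}
\end{thm}

\begin{proof}
If $M$ is in standard form, its conjugation exchanges the separating sets of $Mp$
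with those of $M'p$.

Conversely, assume \eqref{balance} and $H\neq\{0\}$. Both cardinals in
\eqref{balance} can be computed in $pH$. So the hypothesis passes to central
summands, and by (A) the common value is $c(pH)$. By Zorn's lemma, it is enough to
find one non-zero central summand in standard form. Choose a central projection
$p\ne0$ with $c(pH)$ least, and replace $M$ by $M_p$. By \eqref{mono}, there is
now a cardinal $\kappa\ge1$ such that
\begin{equation}\label{constant}
\sigma(Mq,H)=c(qH)=\kappa\quad\text{for all projections }0\ne q\in Z(M).
\end{equation}
With $H_0$ and $J_0$ as in (C), we show that $H\precsim H_0\precsim H$. Then
$H\cong H_0$ by (B), and $M$ is in standard form.

For $\xi\in H$, choose a $J_0$-fixed vector $\hat\xi\in H_0$ with
$\omega_{\hat\xi}=\omega_\xi$ on $M$. Then $\|a\hat\xi\|=\|a\xi\|$ for $a\in M$.
A set of $J_0$-fixed vectors that is separating for $M$ is also separating for its
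commutant $J_0MJ_0$, and is therefore cyclic. In particular,
\begin{equation}\label{hat}
S\subset H\text{ separating for }M\ \Longrightarrow\
\{\hat\xi\,;\,\xi\in S\}\text{ cyclic in }H_0 .
\end{equation}

\emph{Case $\kappa\le\aleph_0$.} A countable separating set yields a faithful
normal state of $M$. A $J_0$-fixed vector representing it is separating, hence
also cyclic in $H_0$. By (B), some central projection $q\ne0$ satisfies
$qH\precsim qH_0$ or $qH_0\precsim qH$. In the first case $c(qH)=1$, and in the
second $\sigma(Mq,H)=1$. Either way $\kappa=1$. By \eqref{constant} with $q=1$,
$M$ has a cyclic vector $\xi\in H$ and a separating vector $\eta\in H$. Using
\eqref{hat}, we get
\[
H=\overline{M\xi}\cong\overline{M\hat\xi}\subset H_0
=\overline{M\hat\eta}\cong\overline{M\eta}\subset H .
\]

\emph{Case $\kappa>\aleph_0$.} By \eqref{hat}, $c(H_0)\le\kappa$. Let $q\ne0$ be a
central projection and $S$ a cyclic set in $qH_0$. Then $S$ is separating for
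$J_0(Mq)J_0$, so $J_0S$ is separating for $Mq$. By (A), each $\omega_\zeta$ with
$\zeta\in J_0S$ is a countable sum of functionals $\omega_\xi$ with $\xi\in H$.
Together these vectors $\xi$ are separating for $Mq$. Hence
$\kappa\le\aleph_0|S|$, and so $\kappa\le|S|$. We have shown that
\[
c(H_0)\le\kappa\le c(qH_0)\quad\text{for all projections }0\ne q\in Z(M).
\]
In view of \eqref{constant}, Proposition \ref{embed} now gives both
$H\precsim H_0$ and $H_0\precsim H$.
\end{proof}

\section{The standard form along a subalgebra of the centre}\label{final}

Let $1\in Z\subset M\subset N:=Z'$ be von Neumann algebras on $H$, with $Z$
abelian. Then $Z\subset Z(M)$ and $M'\subset N$. As before, $\mathcal E$ is the
set of abelian projections of $N$ with central support $1$. For
$e,f\in\mathcal E$ and a bijection $T:Ne\to Nf$, consider the relations
\begin{equation}\label{inter}
\begin{split}
TL^{Ne}(M)T^{-1}&=L^{Nf}(M'),\\
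TL^{Ne}(z)T^{-1}&=L^{Nf}(z^*),\quad z\in Z(M).
\end{split}
\end{equation}

\begin{defin}[{\cite[Definition 1]{FZ2}}]
$M$ is in \emph{standard form reduced along $Z$} if, for some $e\in\mathcal E$,
there is a $Z$-antiunitary involution $T$ of $Ne$ that fixes $e$ and satisfies
\eqref{inter}.
\end{defin}

\begin{thm}[Fidaleo--Zsid\'o]\label{main}
For $Z\subset M\subset N$ as above, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is in standard form.
\item[(ii)] Some involutive, multiplicative, antilinear $*$-map $j:N\to N$
satisfies $j(M)=M'$ and $j(z)=z^*$ for $z\in Z(M)$, and fixes some
$e\in\mathcal E$.
\item[(iii)] Some multiplicative antilinear bijection $j:N\to N$ satisfies
$j(M)=M'$ and $j(z)=z^*$ for $z\in Z(M)$.
\item[(iv)] $M$ is in standard form reduced along $Z$.
\item[(v)] For every $e\in\mathcal E$, some $Z$-antiunitary involution of $Ne$
satisfies \eqref{inter}.
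\item[(vi)] For every $e\in\mathcal E$, there are $f\in\mathcal E$ and a
$Z$-antiunitary $T:Ne\to Nf$ satisfying $Te=f$ and \eqref{inter}.
\item[(vii)] For some $e,f\in\mathcal E$, some $Z$-antilinear bijection
$T:Ne\to Nf$ satisfies \eqref{inter}.
\end{itemize}
\end{thm}

\begin{proof}
We prove
\[
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}
\Rightarrow\text{(vi)}\Rightarrow\text{(vii)}\Rightarrow\text{(i)},
\qquad
\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(vii)}.
\]
The implications (ii)$\Rightarrow$(iii) and (vi)$\Rightarrow$(vii) are trivial.
The three computations leading from (ii) to (vi) follow \cite{FZ2}.

\smallskip
(i)$\Rightarrow$(ii). Let $J$ be a conjugation as in the definition of standard
form. From $JZJ=Z$ we get $JNJ=N$. Put $j(x):=JxJ$, and take $e$ from Proposition
\ref{fixed}.

\smallskip
(ii)$\Rightarrow$(iv). The restriction $T$ of $j$ to $Ne$ is an involution of $Ne$
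fixing $e$. Since $T(ax)=j(a)Tx$ for $a\in N$, it is $Z$-antilinear and satisfies
\eqref{inter}. It is $Z$-antiunitary because
\[
(Tx\,|\,Ty)\,e=j(y^*x)=j\big((x\,|\,y)e\big)=(x\,|\,y)^*e=(y\,|\,x)\,e .
\]

(iv)$\Rightarrow$(v). Let $e,T$ be given by (iv), and let $f\in\mathcal E$. With
$R_v$ as in \eqref{right}, $R_vTR_v^{-1}$ is the required involution of $Nf$.

\smallskip
(v)$\Rightarrow$(vi). Let $T_0$ be the involution of $Ne$ given by (v), and put
$v:=T_0e$. Then $v^*v=(T_0e\,|\,T_0e)e=e$, so $f:=vv^*\in\mathcal E$. The map
$T:=R_vT_0$ is $Z$-antiunitary, satisfies \eqref{inter}, and sends $e$ to
$vv^*=f$.

\smallskip
(iii)$\Rightarrow$(vii). Take $e\in\mathcal E$, and let $f\in N$ be the right
support of the idempotent $u:=j(e)$. Since $\ker f=\ker u=(1-u)H$, we have $uf=u$
and $fu=f$. Hence $j(Ne)=Nu=Nf$. Also $uNu=j(Ze)=Zu$, so
\[
fNf=fu\,(fNf)\,u\subset fZu=Zf ,
\]
and $f$ is abelian. If a projection $r\in Z$ satisfies $rf=0$, then
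$j(re)=ru=ruf=0$, so $re=0$ and $r=0$. Thus $f\in\mathcal E$. The restriction
$T:Ne\to Nf$ of $j$ is a bijection with $T(ax)=j(a)Tx$ for $a\in N$. It is
therefore $Z$-antilinear and satisfies \eqref{inter}.

\smallskip
(vii)$\Rightarrow$(i). As $L^{Ne}$ and $L^{Nf}$ are faithful, \eqref{inter}
defines a multiplicative bijection $\theta:M\to M'$, fixing every central
projection, such that
\[
T(ax)=\theta(a)\,Tx,\qquad a\in M,\ x\in Ne .
\]
In particular $\theta(Mp)=M'p$ for each projection $p\in Z(M)$. If $r$ is a
projection of $Z$, then $T$ maps $rNe$ onto $rNf$, so (vii) holds for
$Z_r\subset M_r\subset N_r$. By (D), we may thus assume that $Z$ is of countable
type.

Now $ax=0$ if and only if $\theta(a)Tx=0$. So a set $S\subset Ne$ is separating
for $Mp$ if and only if $TS\subset Nf$ is separating for $M'p$. Proposition
\ref{transfer} yields
\[
\sigma(Mp,H)=\sigma(Mp,Ne)=\sigma(M'p,Nf)=\sigma(M'p,H)
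\]
for every projection $p\in Z(M)$. By Theorem \ref{crit}, $M$ is in standard form.
\end{proof}

\begin{rem}
The last implication does not use that $T$ is additive or antilinear; the equality
$T0=0$ already follows from $\theta(0)=0$. So in (vii) it is enough that $T$ be a
bijection of sets satisfying the first relation of \eqref{inter}, and the second
for projections $z$ only.
\end{rem}

\begin{rem}
For $Z=\bc1$, the projections in $\mathcal E$ have rank one, and $Ne$ is
isomorphic to $H$ as an $N$-module. The implication (vii)$\Rightarrow$(i) then
becomes the criterion \cite[Theorem 2.4]{FZ1}. That criterion, an ingredient of
the original proof, is thus obtained here as a special case.
\end{rem}

\begin{thebibliography}{99}

\bibitem{DM} J. Dixmier, O. Mar\'echal,
\emph{Vecteurs totalisateurs d'une alg\`ebre de von Neumann},
Comm. Math. Phys. \textbf{22} (1971), 44--50.

\bibitem{FZ1} F. Fidaleo, L. Zsid\'o,
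\emph{Quantitative BT-Theorem and automatic continuity for standard von Neumann
algebras}, arXiv:1505.04910.

\bibitem{FZ2} F. Fidaleo, L. Zsid\'o,
\emph{On the reduction theory of $W^*$-algebras by Hilbert modules},
arXiv:2409.15029.

\bibitem{G1} E. L. Griffin,
\emph{Some contributions to the theory of rings of operators},
Trans. Amer. Math. Soc. \textbf{75} (1953), 471--504.

\bibitem{G2} E. L. Griffin,
\emph{Some contributions to the theory of rings of operators. II},
Trans. Amer. Math. Soc. \textbf{79} (1955), 389--400.

\bibitem{H} U. Haagerup,
\emph{The standard form of von Neumann algebras},
Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{K} R. V. Kadison,
\emph{Unitary invariants for representations of operator algebras},
Ann. of Math. \textbf{66} (1957), 304--379.

\bibitem{KR} R. V. Kadison, J. R. Ringrose,
\emph{Fundamentals of the Theory of Operator Algebras}, Vols. I and II,
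Academic Press, 1983 and 1986.

\bibitem{O} T. Okayasu,
\emph{A structure theorem of automorphisms of von Neumann algebras},
T\^ohoku Math. J. \textbf{20} (1968), 199--206.

\bibitem{P} R. Pallu de la Barri\`ere,
\emph{Sur les alg\`ebres d'op\'erateurs dans les espaces hilbertiens},
Bull. Soc. Math. France \textbf{82} (1954), 1--52.

\bibitem{Sh} D. Sherman,
\emph{On the dimension theory of von Neumann algebras},
Math. Scand. \textbf{101} (2007), 123--147.

\bibitem{SZ} \c{S}. Str\u{a}til\u{a}, L. Zsid\'o,
\emph{The commutation theorem for tensor products over von Neumann algebras},
J. Funct. Anal. \textbf{165} (1999), 293--346.

\bibitem{T} J. Tomiyama,
\emph{Generalized dimension function for $W^*$-algebras of infinite type},
T\^ohoku Math. J. \textbf{10} (1958), 121--129.

\end{thebibliography}

\end{document}
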